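\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
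\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title{Finitely many arboreal singularities suffice\\ for Fukaya categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The list of arboreal singularities grows with the dimension. We show that the Fukaya category needs only a finite part of it. There is a number $d$ such that, for every stably polarized Weinstein pair $X$ of any dimension, the wrapped Fukaya category of $X\times T^*S^1$ is also that of a pair whose skeleton uses only trees with at most $d+1$ vertices. What was recorded by deep singularities is instead recorded by the fundamental group of a smooth stratum.
\end{abstract}

\section{Introduction}

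Here is the simplest singular skeleton, labelled by the microstalks of a sheaf on it:

\begin{center}
\begin{tikzpicture}
\draw[thick] (-2.2,0)--(2.2,0);
\draw[thick] (0,0)--(0,-1.4);
\fill (0,0) circle (2pt);
\node[above] at (-1.2,0) {$V_0$};
\node[above] at (1.2,0) {$V_1$};
\node[right] at (0,-0.9) {$\operatorname{fib}(V_0\to V_1)$};
\end{tikzpicture}
\end{center}

For surfaces, no other branching is needed. In higher dimensions one has Nadler's arboreal singularities \cite{N1}, indexed by rooted trees; those which occur in a symplectic manifold of dimension $2n$ have up to $n+1$ vertices. Nadler showed that any Legendrian singularity can be traded for arboreal ones without changing the category of microlocal sheaves \cite{N2}. Starkston found arboreal skeleta for all Weinstein $4$-manifolds \cite{St}, and \'Alvarez-Gavela, Eliashberg and Nadler did so for all polarized Weinstein manifolds \cite{AGEN}. Shende identified Nadler's singularities with the Lefschetz fibrations whose fibres are tree plumbings of spheres \cite{S}.

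Thus in each dimension a finite list is enough, but the list keeps growing. There are two reasons to suspect that it must. First, $n$ walls crossing in $\RR^n$ cannot be pulled apart, and their conormals produce a tree with $n+1$ vertices. Second, the Fukaya categories of polarized pairs of a fixed dimension have bounded Rouquier dimension \cite{BC} (see also \cite{HHL}), so one cannot get by with skeleta of bounded dimension.

We show that nevertheless, after multiplying by one circle, a single finite list accounts for the categories in all dimensions.

Recall that a Weinstein pair is a Weinstein domain together with a Weinstein hypersurface, possibly empty, in its boundary \cite{E}. We denote a pair by one letter $X$, call its relative skeleton simply its skeleton, and write $\cW(X)$ for its partially wrapped Fukaya category over $\ZZ$. A stable polarization is a field of Lagrangian planes in some $TX\oplus\CC^r$. Arboreal skeleta may have boundary and corners.

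\begin{theorem}\label{main}
There is an integer $d$ with the following property. For every stably polarized Weinstein pair $X$, there is a polarized Weinstein pair $X'$ whose skeleton is arboreal, with all trees having at most $d+1$ vertices, and such that
\[ \Perf\cW(X')\simeq\Perf\cW(X\times T^*S^1). \]
\end{theorem}

We deduce this from a statement about sheaves, which holds over the sphere spectrum. For a closed conic $\LL\subset T^*M$, write $\Sh_\LL(M)$ for the $\infty$-category of sheaves of spectra with microsupport in $\LL$. We do not ask that $\LL$ contain the zero section. Let $\TT\subset T^*\RR$ be the set pictured above. Its power $\TT^d\subset T^*\RR^d$ is a union of $3^d$ closed Lagrangian orthants.

\begin{theorem}\label{sheafmain}
There is an integer $d$ with the following property. Let $M$ be a real analytic manifold, and $\LL\subset T^*M$ a closed conic subanalytic isotropic subset with compact image in $M$. Then there are a manifold $B$ and a closed conic Lagrangian $\LL'\subset T^*B$ such that:
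\begin{enumerate}
\item $\Sh_{\LL'}(B)\simeq\Sh_{\LL\times S^1}(M\times S^1)$.
\item $B$ is the interior of a compact manifold. It is the union of an open set over which $\LL'$ is the zero section and finitely many disjoint charts $\RR^d\times\RR^k$. Over each chart $\LL'$ is $\DD\times\RR^k$, where $\DD$ is a union of orthants of $\TT^d$.
\end{enumerate}
\end{theorem}

Here the factors $S^1$ and $\RR^k$ of the Lagrangians are zero sections. So $\LL'$ is a smooth manifold with some defects inserted, and the defects come from a finite set which depends on nothing.

\begin{example}
The usual mirror skeleton to a smooth projective toric $n$-fold lies in $T^*T^n$ and has a singularity of codimension $n$, built from the whole fan \cite{Ku}. By Theorem \ref{sheafmain}, the product of the variety with $\mathbb G_m$ has another mirror skeleton, whose singular strata all have codimension at most $d$.
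\end{example}

The proof has three steps. First we present $\Sh_\LL(M)$ as a category of cubical diagrams, in a cube of large dimension $n$, subject to conditions which each involve only six coordinates. The whole cube would require the singularity $\TT^n$. So next we encode an arrow $V_0\to V_1$ as the monodromy of a local system on a graph $Y$, and a cube as a local system on $Y^n$. The commutativity of the cube is then enforced by the topology of $Y^n$, which can be thickened to a smooth manifold. This encoding introduces spurious morphisms, and we remove them by passing to a mapping torus; that is where the circle comes from. Finally, a condition on six coordinates is imposed by a defect attached along six of the factors. There are only finitely many such conditions.

\begin{remark}
The results match categories, not geometries. The pair $X'$ has much larger dimension than $X$, and we do not prove that it is deformation equivalent to a stabilization of $X\times T^*S^1$. We also make no attempt to control $d$.
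\end{remark}

\begin{question}
What is the least possible $d$? Can the circle be dropped? Can the equivalence be realized by stabilization, deformation, and the attachment of flexible handles?
\end{question}

\begin{remark}
Some of the ideas have a history. Moving information into a fundamental group goes back to Kan and Thurston \cite{KT}, and trading a finiteness problem for a circle is Mather's trick \cite{Ma}. Lemma \ref{clock} imitates the clock used by Kitaev to turn a circuit into local constraints \cite{KSV}. Proposition \ref{endo} was suggested by the relation between Hochschild homology and the homology of linear groups with adjoint coefficients \cite{DM}. Its proof begins with a commutator computation of the kind used by Bass to study normal subgroups of linear groups \cite{Ba}.
\end{remark}

\section{Some categories of diagrams}

All categories are $\infty$-categories, and diagrams and sheaves take values in spectra. We write $\Loc(K)$ for local systems on a space $K$. We write $\cC[t^{\pm1}]=\Fun(S^1,\cC)$ for the category of objects of $\cC$ equipped with an automorphism. Thus $\Sh_{\LL\times S^1}(M\times S^1)=\Sh_\LL(M)[t^{\pm1}]$.

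We use the following standard facts; see \cite[Sec.~4]{GPS3}, and \cite[Sec.~2]{KL} for general coefficients. A closed conic subanalytic isotropic lies in the conormal variety $N^*\mathcal S$ of some subanalytic Whitney triangulation $\mathcal S$. Sheaves with microsupport in $N^*\mathcal S$ are the $\mathcal S$-constructible ones, that is, functors on the poset of simplices. If $\LL\subset\LL_1$ are two such isotropics, then a sheaf in $\Sh_{\LL_1}$ lies in $\Sh_\LL$ exactly when its microstalks vanish at the smooth Lagrangian points of $\LL_1\setminus\LL$. It suffices to test one point in each component of this locus. Each such microstalk is, up to shift, the fibre of restriction between two subanalytic open sets.

\subsection{Cubes}

Let $[1]$ be the poset $0<1$. For a finite set $I$, we identify the cube $[1]^I$ with the poset of subsets of $I$. A face of the cube is \emph{null} for a diagram $V\colon[1]^I\to\Sp$ if the total fibre of $V$ on that face is zero. So a null vertex carries the zero object, a null edge carries an equivalence, and a null square is cartesian.

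\begin{definition}
For a set $\Theta$ of faces, let $\cC_\Theta\subset\Fun([1]^I,\Sp)$ be the full subcategory of diagrams for which all faces in $\Theta$ are null. We call it a \emph{cubical category} if these faces have dimension at most two. $\triangle$
\end{definition}

In coordinates, $\TT=\{\xi=0\}\cup\{x=0,\ \xi\le0\}$. Its three rays correspond to the three faces of $[1]$, as in the picture. Hence the orthants of $\TT^I$ correspond to the faces of $[1]^I$. Let $\DD_\Theta$ be the union of the closed orthants whose faces are \emph{not} in $\Theta$.

\begin{lemma}\label{orthants}
Pullback along $\pi\colon\RR^I\to[1]^I$, $\pi(x)=\{i: x_i>0\}$, is an equivalence $\cC_\Theta\simeq\Sh_{\DD_\Theta}(\RR^I)$.
\end{lemma}
\begin{proof}
A sheaf on $\RR$ has microsupport in $\TT$ when it is constant on $(-\infty,0]$ and on $(0,\infty)$. So $\Sh_\TT(\RR)=\Fun([1],\Sp)$, with microstalks as pictured. By the K\"unneth formula \cite[Thm.~1.2]{KL}, $\Sh_{\TT^I}(\RR^I)=\Fun([1]^I,\Sp)$, and the microstalk in the interior of an orthant is the total fibre of its face, up to shift. Now apply the microstalk criterion.
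\end{proof}

\subsection{Finite models}

We call a subset of a finite poset $P$ \emph{open} if it is closed upward. For $F\colon P\to\Sp$ and $U$ open, put $F(U)=\lim_UF$. This identifies functors on $P$ with sheaves on $P$, meaning contravariant functors on the open sets which vanish on $\emptyset$ and satisfy Mayer--Vietoris.

\begin{definition}
A \emph{finite model} is a finite poset $P$ with a list of pairs of open sets $U\subset U'$. Its category is the full subcategory of those $F\colon P\to\Sp$ for which $F(U')\to F(U)$ is an equivalence for every listed pair. $\triangle$
\end{definition}

Since $F(P_{\ge p})=F(p)$, a finite model can require that an object be zero or that an arrow be an equivalence.

\begin{lemma}\label{sheaftomodel}
For $\LL$ as in Theorem \ref{sheafmain}, $\Sh_\LL(M)$ is the category of a finite model.
\end{lemma}
\begin{proof}
Choose $\mathcal S$ with $\LL\subset N^*\mathcal S$, and such that the compact image $M_0$ of $\LL$ in $M$ is a subcomplex. Among $\mathcal S$-constructible sheaves supported on $M_0$, our category is defined by the vanishing of finitely many microstalks. Each of these conditions says that restriction between two subanalytic open sets is an equivalence. Refine $\mathcal S$ to a triangulation $\mathcal S'$ in which these open sets are unions of simplices, and let $P$ be the poset of simplices of $\mathcal S'$ in $M_0$. It remains to express $\mathcal S$-constructibility. This says that $F(p)\to F(p')$ is an equivalence whenever $p<p'$ lie in the same stratum of $\mathcal S$.
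\end{proof}

\begin{lemma}\label{modeltocube}
Let $I$ be the set of open subsets of a finite model. The formula
\[ V(S)=F\Big(\bigcap_{U\in S}U\Big),\qquad S\subset I, \]
identifies the category of the model with a cubical category $\cC_\Theta\subset\Fun([1]^I,\Sp)$. The only vertex in $\Theta$ is $\{\emptyset\}$.
\end{lemma}
\begin{proof}
Let $\bar S$ be the set of all open sets containing $\bigcap S$. This is a closure operator on $[1]^I$, and the closed elements form the opposite of the poset of open sets. So contravariant functors on open sets are the same as diagrams inverting all the arrows $S\to\bar S$. These are the diagrams for which the edge $S\to S\cup\{U\}$ is null whenever $U\in\bar S$.

Such a functor is a sheaf when the vertex $\{\emptyset\}$ is null and, for incomparable $U_1,U_2$, the square starting at $\{U_1\cup U_2\}$ with directions $U_1,U_2$ is null. The condition attached to a listed pair $U\subset U'$ is that the edge $\{U'\}\to\{U',U\}$ be null.
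\end{proof}

\subsection{Clocks}

To name one face of a large cube one must specify all the coordinates. We need conditions which mention only a few. For $\tau\subset I$, the \emph{$\tau$-slices} of a diagram on $[1]^I$ are the diagrams on $[1]^\tau$ obtained by fixing the other coordinates in all possible ways.

\begin{definition}
A full subcategory $\cC\subset\Fun([1]^n,\Sp)$, $n\ge6$, is \emph{local} if there is a cubical category $\cC_\tau\subset\Fun([1]^\tau,\Sp)$ for each set $\tau$ of six coordinates, such that $V\in\cC$ exactly when, for every $\tau$, all $\tau$-slices of $V$ lie in $\cC_\tau$. $\triangle$
\end{definition}

\begin{lemma}\label{clock}
Every cubical category is equivalent to a local one.
\end{lemma}
\begin{proof}
Let the category be $\cC_\Theta\subset\Fun([1]^I,\Sp)$. Choose a rooted tree $Z$ with at least six edges and all valences at most three, which has a separate \emph{tail} for each $\theta\in\Theta$. A tail is an unbranched path of $2|I|$ edges leading away from the root to a leaf. Orient the edges so that each vertex is a source or a sink, and regard $Z$ as a poset. A diagram on $[1]^I\times Z$ consists of cubes $V_z$ and maps between them along the edges.

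Consider an edge joining $z$ to a vertex $z'$ farther from the root. We may impose on it one of three rules.
\begin{itemize}
\item The map between $V_z$ and $V_{z'}$ is an equivalence.
\item The edge points to $z'$. For a chosen $i\in I$, the map $V_z\to V_{z'}$ is an equivalence where $x_i=0$, and $V_{z'}$ vanishes where $x_i=1$.
\item The edge points to $z$. For a chosen $i\in I$, the map $V_{z'}\to V_z$ is an equivalence where $x_i=1$, and $V_{z'}$ vanishes where $x_i=0$.
\end{itemize}
Extension by zero is right adjoint to restriction to $\{x_i=0\}$, and left adjoint to restriction to $\{x_i=1\}$. So under each rule, $V_{z'}$ and the map are determined by $V_z$ up to contractible choice. Whatever rules we choose, evaluation at the root is therefore an equivalence to $\Fun([1]^I,\Sp)$.

The orientations alternate along a tail. Hence we can choose the rules on the tail of $\theta$ so that the cube at its leaf is the restriction of the root cube to $\theta$, extended by zero. Use the first rule on all other edges. At that leaf, require all faces parallel to $\theta$ to be null. The resulting category is equivalent to $\cC_\Theta$.

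Now we put $Z$ into a cube. Give each edge $e$ a coordinate $y_e$, equal to $1$ on the component of $Z\setminus e$ containing the target of $e$, and $0$ on the other. A vertex of the cube with these coordinates is a choice of one side of each edge. It comes from $Z$ exactly when no two edges with a common vertex both choose the side away from that vertex. Indeed, in that case a count of edges shows that exactly one vertex is chosen by all its edges, and then every edge chooses the side containing it.

The forbidden pair of values is $(1,1)$ at a source and $(0,0)$ at a sink. So $Z$, with its order, is the intersection of an upward closed and a downward closed subset of the cube. Extension by zero therefore identifies diagrams on $[1]^I\times Z$ with diagrams on the product of the two cubes which vanish wherever a forbidden pair occurs. Each of these vanishing conditions mentions two coordinates.

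To impose a condition at a vertex $z$, fix the at most three coordinates of the edges at $z$ to their values at $z$, and impose it for all values of the other $y$'s. All but one of those choices are forbidden, and there the condition holds trivially. To impose a condition along an edge $e$, likewise fix the coordinates of the at most four edges meeting $e$. An edge of the cube in direction $y_e$ with these coordinates either is $e$, or has both ends forbidden. Our conditions at vertices mention at most two of the $x_i$, and those along edges at most one. So each condition mentions at most six coordinates.
\end{proof}

\section{Monodromy}

\subsection{Elementary matrices}

Let $R$ be the path algebra of $\bullet\to\bullet$ over $\ZZ$, and let $A=M_6(R)$ be the ring of $6\times6$ matrices over it. Write $E_{ij}$ for the matrix units and $e_{ij}(a)=1+aE_{ij}$, $i\ne j$, for the elementary matrices. These generate a finitely generated perfect group $E_6(R)$, whose additive span is $A$. Fix a finitely generated free group $\Gamma$ and a surjection $\rho\colon\Gamma\to E_6(R)$. Let $J$ be the kernel of $\ZZ[\Gamma]\to A$.

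We will use that ring homomorphisms out of $A$ lift along any surjection with square zero kernel. To see this, lift the matrix units. Then, in their centralizer, lift the idempotents of $R$ and finally the arrow.

\begin{proposition}\label{endo}
There is an endomorphism $f$ of $\Gamma$ with $\rho f=\rho$ and $f(J)\subset J^2$.
\end{proposition}
\begin{proof}
Put $A'=\ZZ[\Gamma]/J^2$, and let $H$ be the image of $\Gamma$ in its units. We will find a ring section $\sigma\colon A\to A'$ with $\sigma(E_6(R))\subset H$. This suffices. Send each free generator $x$ to any $f(x)\in\Gamma$ with image $\sigma\rho(x)$. Then the composite $\ZZ[\Gamma]\xrightarrow{f}\ZZ[\Gamma]\to A'$ is $\sigma\rho$, so it kills $J$.

\emph{Step 1: reduction to a central extension.} Lifting the matrix units, write $A'=M_6(R')$, where $R'\to R$ has square zero kernel $\fj$. Let
\[ \fh=\{P\in M_6(\fj): 1+P\in H\}. \]
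This is an additive group, stable under conjugation by $E_6(R)$. So it is stable under the operators $\delta_{ij}(a)P=e_{ij}(a)Pe_{ij}(-a)-P$. For distinct $i,j,k$ and $u\in\fj$,
\[ \delta_{ki}(a)(uE_{ij})=auE_{kj},\qquad \delta_{jk}(a)(uE_{ij})=-uaE_{ik}. \]
Hence $\fj_0=\{u\in\fj:uE_{ij}\in\fh\}$ does not depend on $i\neq j$, and is a two-sided ideal. For any $P\in M_6(\fj)$ and distinct $i,j,k,l,p$, one computes
\[ \delta_{jl}(1)\delta_{ki}(1)P=-P_{lk}E_{ji}-P_{ij}E_{kl},\qquad \delta_{pk}(1)\delta_{jl}(1)\delta_{ki}(1)P=-P_{ij}E_{pl}. \]
So if $P\in\fh$, its off-diagonal entries lie in $\fj_0$, and its diagonal part $D$ lies in $\fh$. For any diagonal $D\in M_6(\fj)$,
\begin{equation}\label{diag}
\delta_{ij}(a)D=(aD_{jj}-D_{ii}a)E_{ij}.
\end{equation}
Thus $\fh$ becomes central in $\bar A=M_6(R'/\fj_0)$, and the image $\bar H$ of $H$ in $\bar A$ is a central extension of $E_6(R)$.

Every central extension of the Steinberg group $\mathrm{St}_m(R)$ splits when $m\ge5$ \cite[Thm.~5.10]{Mi}. So the $e_{ij}(a)$ have lifts $y_{ij}(a)\in\bar H$ satisfying the Steinberg relations. That is, $y_{ij}(a)y_{ij}(b)=y_{ij}(a+b)$; the elements $y_{ij}(a)$ and $y_{pq}(b)$ commute if $p\ne j$ and $q\ne i$; and $[y_{ik}(a),y_{kj}(b)]=y_{ij}(ab)$ if $i\ne j$.

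\emph{Step 2: the lifts come from a ring section.} Put $n_{ij}(a)=y_{ij}(a)-1$. Let $\fn$ be the kernel of $\bar A\to A$, so that $\fn^2=0$. We claim
\begin{equation}\label{vanish}
n_{ij}(a)\,n_{pq}(b)=0\qquad\text{whenever } p\ne j.
\end{equation}

Suppose first that $i,j,p,q$ are distinct. Enlarge $\{i,j\}$ and $\{p,q\}$ to disjoint triples. The $y$'s with indices in either triple generate a perfect group, and the two groups commute. Let $\mathfrak a,\mathfrak b\subset\bar A$ be the images of their augmentation ideals. These commute, are equal to their own squares, and satisfy $\mathfrak{ab}\subset\fn$. So $\mathfrak{ab}=(\mathfrak{ab})^2=0$.

Next, the elements $g\in\bar H$ with $n_{ij}(a)g=n_{ij}(a)$ form a subgroup, normalized by everything which commutes with $y_{ij}(a)$. We have just seen that it contains $y_{kl}(b)$ for $k,l\notin\{i,j\}$. Taking commutators with $y_{ik}(1)$ and $y_{lj}(1)$, we find that it contains $y_{il}(b)$, $y_{kj}(b)$, and then $y_{ij}(b)$. This proves \eqref{vanish} when $q\neq i$. The Steinberg relations now say that $n_{ij}$ is additive, and that for distinct $i,j,k$,
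\begin{equation}\label{bracket}
n_{ij}(ab)=n_{ik}(a)n_{kj}(b)-n_{kj}(b)n_{ik}(a).
\end{equation}
Finally let $q=i$, and choose $k,l$ so that $i,j,p,k,l$ are distinct. Applying \eqref{bracket} twice,
\[ n_{ij}(a)n_{pi}(b)=-n_{kj}(1)\,n_{ik}(a)n_{pi}(b)=\big(n_{kj}(1)n_{lk}(1)\big)\big(n_{il}(a)n_{pi}(b)\big). \]
Both factors on the right lie in $\fn$. This proves \eqref{vanish}.

Now \eqref{bracket} reads $n_{ij}(ab)=n_{ik}(a)n_{kj}(b)$. It follows that $n_{ij}(ab)n_{ji}(c)=n_{ik}(a)n_{ki}(bc)$ for distinct $i,j,k$. So $n_{ij}(a)n_{ji}(c)$ depends only on $i$ and $ac$; call it $n_{ii}(ac)$. The relations $n_{ij}(a)n_{jq}(b)=n_{iq}(ab)$ and \eqref{vanish} then hold for all indices, as one sees by factoring each diagonal term through an unused index. So $aE_{ij}\mapsto n_{ij}(a)$ is an additive and multiplicative section $\bar\sigma\colon A\to\bar A$. It is unital, since an idempotent in $1+\fn$ equals $1$. By construction $\bar\sigma(E_6(R))\subset\bar H$.

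\emph{Step 3: lifting the section.} Lift $\bar\sigma$ to a ring homomorphism $\sigma\colon A\to A'$. Then $\sigma(E_6(R))$ lies in $HN$, where $N$ is the abelian normal subgroup $1+M_6(\fj_0)$. By \eqref{diag} and the definition of $\fj_0$, each $\delta_{ij}(a)$ carries $M_6(\fj_0)$ into $\fh$. Hence $[H,N]\subset H$, so $H$ is normal in $HN$ with abelian quotient. Being perfect, $\sigma(E_6(R))$ lies in $H$.
\end{proof}

\subsection{Mapping tori}

\begin{definition}
Let $Y$ be a wedge of circles with fundamental group $\Gamma$, and realize $f$ by a based cellular map $Y\to Y$. Let $K_n$ be the mapping torus of $f\times\dots\times f\colon Y^n\to Y^n$. For a set $\tau$ of six coordinates, let $K_\tau\subset K_n$ be the copy of $K_6$ where the other coordinates are at the base point. $\triangle$
\end{definition}

The space $K_n$ is a finite complex. Its infinite cyclic cover is a mapping telescope. So it is aspherical, with fundamental group $G_n=\Gamma_\infty^n\rtimes\langle t\rangle$, where $\Gamma_\infty$ is the colimit of $\Gamma\xrightarrow{f}\Gamma\xrightarrow{f}\cdots$. Thus $\Loc(K_n)$ is the category of modules over the spherical group ring $\bS[G_n]$.

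Let $E\in\Fun([1],\Sp)$ corepresent $V\mapsto(V_0\oplus V_1)^{\oplus6}$. It is a compact generator. Let $\bA$ be the opposite of its endomorphism ring spectrum. This is a finite sum of copies of $\bS$, with $\pi_0\bA=\ZZ\otimes\bA=A$. Then $\Fun([1]^n,\Sp)[t^{\pm1}]$ is the category of modules over
\[ \bA_n=\bA^{\otimes n}\otimes\bS[t^{\pm1}]. \]

Since $\rho f=\rho$, we may extend $\rho$ to $G_1$ by sending $t$ to $1$. Since $K_1$ is two-dimensional, this homomorphism is induced by a map $K_1\to BGL_1(\bA)$; we fix one. The $n$ projections $K_n\to K_1$ and the projection $K_n\to S^1$ now give a ring map $\bS[G_n]\to\bA_n$. Restriction of scalars is a functor
\[ \Phi_n\colon\Fun([1]^n,\Sp)[t^{\pm1}]\longrightarrow\Loc(K_n). \]

\begin{proposition}\label{embed}
The functor $\Phi_n$ is fully faithful. A local system is in its image exactly when the homotopy groups of its stalk are annihilated by each of the $n$ copies of $J$.
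\end{proposition}
\begin{proof}
Full faithfulness means that $\bA_n\otimes_{\bS[G_n]}\bA_n\to\bA_n$ is an equivalence. Both sides are connective, so we may check this after tensoring with $\ZZ$.

As $A$ is free over $\ZZ$ and $\Gamma$ is a free group, $A$ has projective dimension at most one over $\ZZ[\Gamma]$. So the derived tensor product $A\otimes_{\ZZ[\Gamma]}A$ has homology $A$ in degree zero, $J/J^2$ in degree one, and nothing else. By Proposition \ref{endo}, $f$ acts as the identity on the first and as zero on the second. In the colimit, $A\otimes_{\ZZ[\Gamma_\infty]}A\simeq A$. Taking tensor powers gives the same statement for $\ZZ[\Gamma_\infty^n]\to A^{\otimes n}$. Finally, $A^{\otimes n}[t^{\pm1}]$ is the $G_n$-module induced from the $\Gamma_\infty^n$-module $A^{\otimes n}$, so
\[ A^{\otimes n}[t^{\pm1}]\otimes_{\ZZ[G_n]}A^{\otimes n}[t^{\pm1}]\simeq A^{\otimes n}[t^{\pm1}]\otimes_{\ZZ[\Gamma_\infty^n]}A^{\otimes n}\simeq A^{\otimes n}[t^{\pm1}]. \]

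For the second statement, note that $f(x)-x\in J$ for all $x\in\Gamma$. So $t$ is central modulo the ideal generated by the copies of $J$, and the quotient of $\ZZ[G_n]$ by this ideal is $A^{\otimes n}[t^{\pm1}]=\pi_0\bA_n$. The stated condition therefore says that the homotopy groups are $\pi_0\bA_n$-modules, and is clearly necessary. Conversely, the image of $\Phi_n$ contains all discrete $\pi_0\bA_n$-modules. It is closed under limits and colimits, and by full faithfulness under extensions. Using truncations, it contains every module satisfying the condition.
\end{proof}

\begin{proposition}\label{localsys}
Let $\cC\subset\Fun([1]^n,\Sp)$ be local. Then $\Phi_n$ identifies $\cC[t^{\pm1}]$ with the full subcategory of those $L\in\Loc(K_n)$ such that, for every $\tau$,
\[ L|_{K_\tau}\in\Phi_6(\cC_\tau[t^{\pm1}]). \]
\end{proposition}
\begin{proof}
Every coordinate belongs to some $\tau$. So by Proposition \ref{embed}, any such $L$ has the form $\Phi_n(V)$. On $K_\tau$, the projections to $K_1$ indexed by coordinates outside $\tau$ factor through the circle over the base point. There $K_1\to BGL_1(\bA)$ is null-homotopic, because $\rho(t)=1$. Hence $\Phi_n(V)|_{K_\tau}$ is $\Phi_6$ of the $\bA_6$-module obtained from $V$ by forgetting the other tensor factors. That module is a finite direct sum of $\tau$-slices of $V$, in which every slice occurs. It lies in $\cC_\tau[t^{\pm1}]$ exactly when all the slices do.
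\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sheafmain}}

In Section \ref{defects} we turn each of the finitely many conditions of Proposition \ref{localsys} into a singular Lagrangian. In Section \ref{gluing} we glue these to a thickening of $K_n$, which proves Theorem \ref{sheafmain}. In Section \ref{trees} we pass to Weinstein pairs and trees.

\subsection{Conditions to defects}\label{defects}

The next statement gives no bound on the dimension $e$. None is needed, since we will use it only finitely many times.

\begin{proposition}\label{defect}
Let $\cC\subset\Fun([1]^6,\Sp)$ be a cubical category. There are a union of orthants $\DD\subset\TT^e$, an open set $W\subset\RR^e$ over which $\DD$ is the zero section, and a homotopy equivalence $W\simeq K_6$, such that restriction
\[ \Sh_\DD(\RR^e)\to\Loc(W)\simeq\Loc(K_6) \]
is fully faithful with image $\Phi_6(\cC[t^{\pm1}])$. Moreover $W$ is a union of strata of the coordinate hyperplane arrangement.
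\end{proposition}
\begin{proof}
Replace $K_6$ and $S^1$ by homotopy equivalent finite simplicial complexes, such that the map between them is simplicial. Let $c\colon K\to C$ be the resulting map of face posets.

The category $\cC[t^{\pm1}]$ is that of a finite model on $P=[1]^6\times C$. Indeed, we invert the arrows in the $C$ direction and ask certain vertices, edges and squares to be null. A square with initial vertex $p$ and middle vertices $p',p''$ is null when $V(P_{\ge p})\to V(P_{\ge p'}\cup P_{\ge p''})$ is an equivalence. We will enlarge this model, without changing its category, so that $\Phi_6$ becomes restriction to a subposet.

\emph{Step 1: writing $\Phi_6$ as a correspondence.} By its definition,
\[ \Phi_6(V)(\kappa)=\Hom\big(E_\kappa,\,V(-,c\kappa)\big),\qquad\kappa\in K, \]
where $\kappa\mapsto E_\kappa$ is a functor $K^{\mathrm{op}}\to\Fun([1]^6,\Sp)$ with values equivalent to $E^{\boxtimes6}$. We regard it as a diagram of finite spectra on $K^{\mathrm{op}}\times[1]^6$. The category of finite spectra is the filtered colimit, along suspension, of copies of the category of finite pointed spaces. As the indexing poset is finite, for some $s$ we have $\Sigma^sE_\kappa(p)\simeq\Sigma^\infty\Xi(\kappa,p)$ for a diagram $\Xi$ of finite pointed spaces. By the usual induction over a finite poset, with mapping cylinders and subdivision, we may take $\Xi$ to be a strict diagram of finite simplicial complexes and inclusions, pointed at a vertex. We replace these complexes by their face posets.

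Let $Q$ be the set of triples $(\kappa,p,x)$ with $x\in\Xi(\kappa,p)$. Order it by declaring $(\kappa,p,x)\le(\kappa',p',x')$ when $\kappa\le\kappa'$, $p\le p'$, and $x\le x'$ in $\Xi(\kappa,p')$. There are maps of posets
\[ g\colon Q\to P,\quad g(\kappa,p,x)=(p,c\kappa),\qquad\qquad h\colon Q\to K,\quad h(\kappa,p,x)=\kappa. \]
The triples in which $x$ is not the base point form an open set $Q'\subset Q$. For $V\colon P\to\Sp$, let $\widetilde V$ be $g^*V$ on $Q'$, extended by zero to $Q$.

The inclusion $h^{-1}(\kappa)\subset h^{-1}(K_{\ge\kappa})$ has the right adjoint $(\kappa',p,x)\mapsto(\kappa,p,x)$, so limits over these two posets agree. The smaller one is the Grothendieck construction of $\Xi(\kappa,-)$. The limit of $g^*V$ over it is $\Hom(\Sigma^\infty_+\Xi(\kappa,-),V(-,c\kappa))$, and passing to $\widetilde V$ takes the fibre of restriction to the base points. So, naturally in $\kappa$,
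\begin{equation}\label{corr}
\widetilde V\big(h^{-1}(K_{\ge\kappa})\big)\simeq\Hom\big(\Sigma^\infty\Xi(\kappa,-),V(-,c\kappa)\big)\simeq\Sigma^{-s}\Phi_6(V)(\kappa).
\end{equation}

\emph{Step 2: the enlarged model.} Let $P^+=P\sqcup Q\sqcup K$. Besides the given orders, set $p<q$ when $q\in Q'$ and $p\le g(q)$, and set $\kappa<q$ when $\kappa\le h(q)$. Impose on $F\colon P^+\to\Sp$ the following conditions.
\begin{itemize}
\item $F|_P$ lies in $\cC[t^{\pm1}]$.
\item $F(g(q))\to F(q)$ is an equivalence for $q\in Q'$, and $F(q)=0$ for $q\in Q\setminus Q'$.
\item $F(\kappa)\to F(h^{-1}(K_{\ge\kappa}))$ is an equivalence for $\kappa\in K$.
\end{itemize}
This is a finite model. For the first condition, note that if $U\subset P$ is open then $U\cup(Q'\cap g^{-1}U)$ is open in $P^+$. Limits over these two sets agree, because $g$ gives a right adjoint to the inclusion.

The second condition says that $F|_{P\sqcup Q}$ is the left Kan extension of $V=F|_P$, and in particular that $F|_Q=\widetilde V$. The third says that $F$ is the right Kan extension of $F|_{P\sqcup Q}$. So restriction to $P$ identifies the category of the model with $\cC[t^{\pm1}]$. By \eqref{corr}, restriction to $K$ is then $\Sigma^{-s}\Phi_6$. This is fully faithful by Proposition \ref{embed}, and has the same image as $\Phi_6$.

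\emph{Step 3: orthants.} Apply Lemma \ref{modeltocube} to $P^+$, obtaining $\cC_\Theta\subset\Fun([1]^e,\Sp)$. For a simplex $\kappa\in K$, the open set $P^+_{\ge\kappa}$ is the intersection of the $P^+_{\ge v}$ over the vertices $v$ of $\kappa$. Sending $\kappa$ to the set of these $P^+_{\ge v}$ embeds $K$ in $[1]^e$, and the restriction of the cubical diagram to $K$ is $F|_K$. Any vertex of the cube lying between two elements of $K$ is in $K$.

Since $F|_K$ is a local system, every face of positive dimension contained in $K$ is automatically null. Add these faces to $\Theta$, and put $\DD=\DD_\Theta$. Each $x\in\RR^e$ determines a face of the cube, running from $\{i:x_i>0\}$ to $\{i:x_i\ge0\}$. Let $W$ be the open set of those $x$ whose face is contained in $K$. An orthant has points over $x$ only if its face is contained in that of $x$. No vertex of $K$ lies in $\Theta$, so over $W$ the set $\DD$ is exactly the zero section.

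The strata of $W$ are indexed by the intervals in $K$. The poset of intervals is a subdivision of $K$, so $\pi\colon W\to K$ is a weak homotopy equivalence. Lemma \ref{orthants} finishes the proof.
\end{proof}

There are finitely many cubical categories in $\Fun([1]^6,\Sp)$. Choose a \emph{defect} $(\DD,W)$ for each, and let $d$ be the largest dimension $e$ which occurs. Multiplying by zero sections, we may assume that all the defects have dimension $d$. This is the number in the theorems.

\subsection{Defects to skeleta}\label{gluing}

Let $\LL$ be as in Theorem \ref{sheafmain}. By Lemmas \ref{sheaftomodel}, \ref{modeltocube} and \ref{clock}, $\Sh_\LL(M)$ is equivalent to a local category $\cC\subset\Fun([1]^n,\Sp)$. Let $(\DD_\tau,W_\tau)$ be the defect chosen for $\cC_\tau$.

Consider the map $\coprod_\tau W_\tau\simeq\coprod_\tau K_\tau\to K_n$. Up to homotopy, its target is obtained from its source by attaching finitely many cells. For large $k$ we realize these cells by handles attached to $\coprod W_\tau\times D^k$, along $\coprod W_\tau\times\partial D^k$ and earlier handles. Indeed, by general position each attaching map is homotopic to an embedding in the boundary. If the manifold built so far is stably parallelizable, this sphere has trivial normal bundle, and we can frame it so that the next manifold is again stably parallelizable.

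Let $N\simeq K_n$ be the interior of the result. Attach the same handles to $\coprod_\tau\RR^d\times D^k$, and let $B$ be the interior of that. Then $B$ is the union of $N$ and the charts $\RR^d\times\RR^k$, and the chart indexed by $\tau$ meets $N$ in $W_\tau\times\RR^k$. Let $\LL'$ be the zero section over $N$, and $\DD_\tau\times\RR^k$ over the chart indexed by $\tau$. These prescriptions agree on the overlaps.

Sheaves glue along open covers and microsupport is local, so
\[ \Sh_{\LL'}(B)\simeq\Loc(K_n)\times_{\prod_\tau\Loc(K_\tau)}\prod_\tau\Sh_{\DD_\tau}(\RR^d). \]
By Proposition \ref{defect}, this is the full subcategory of $\Loc(K_n)$ described in Proposition \ref{localsys}. Hence it is $\cC[t^{\pm1}]\simeq\Sh_{\LL\times S^1}(M\times S^1)$. This proves Theorem \ref{sheafmain}. \qed

\subsection{Orthants to trees}\label{trees}

Passing to $\ZZ$-module objects gives Theorem \ref{sheafmain} with coefficients in $\ZZ$, which we use from now on. We need three results from the literature.

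\begin{enumerate}
\item For a stably polarized Weinstein pair $X$, the category $\Perf\cW(X)^{\mathrm{op}}$ is that of compact microsheaves on the skeleton \cite[Thm.~1.4]{GPS3}. The microsheaf category is invariant under Weinstein homotopy \cite{NS}.
\item This microsheaf category is equivalent to the category of sheaves on an auxiliary manifold which are microsupported in a compact subanalytic Legendrian, the double of a thickening of the skeleton, and which vanish outside a compact neighbourhood of its front. This is the antimicrolocalization theorem \cite[Sec.~7]{NS}; see also \cite[Sec.~7]{GPS3} and \cite{KL}.
\item A polarized Weinstein pair of dimension $2d$ is homotopic to one with arboreal skeleton, whose trees have at most $d+1$ vertices. If the hypersurface already has a positive arboreal skeleton, on which the polarization is the canonical one, then the homotopy may be fixed near the hypersurface \cite[Sec.~1.2]{AGEN}.
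\end{enumerate}

Let $X$ be given. By (1) and (2), $\Perf\cW(X)^{\mathrm{op}}$ is the category of compact objects in $\Sh_\LL(M)$, for some $\LL$ as in Theorem \ref{sheafmain}. By that theorem and the K\"unneth formula for wrapped Fukaya categories of Weinstein pairs \cite{GPS2}, $\Perf\cW(X\times T^*S^1)^{\mathrm{op}}$ is the category of compact objects in $\Sh_{\LL'}(B)$. It remains to thicken $\LL'$ to a Weinstein pair, and to arborealize it one defect at a time.

The set $\TT$, cut off to a compact tripod, is the skeleton of a disk with three marked boundary points. Choose the Weinstein structure on this pair so that its stable manifolds are the vertices and open edges of the tripod. The $d$-th power of the pair \cite[Sec.~3.2]{E} then has skeleton $\TT^d$, and has one handle for each cell of the product cell structure. The cells in the boundary give the handles of the hypersurface. A handle is attached only to the handles of the faces of its cell. So the subcomplex $\DD_\tau$ is the skeleton of a Weinstein pair $X_\tau$. It is a neighbourhood of $\DD_\tau$ in $T^*\RR^d$, and we polarize it by the cotangent fibres.

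The interior cells over $W_\tau$ form an open subset of $\DD_\tau$, so their handles may be attached last. Their union is a smooth Lagrangian. Hence these handles together form the cotangent bundle of a compact manifold $N_\tau\simeq W_\tau$, attached along the smooth closed Legendrian $\partial N_\tau$; compare \cite[Sec.~2]{EGL}. In other words
\[ X_\tau=X_\tau^-\cup_{T^*\partial N_\tau}T^*N_\tau, \]
where $X_\tau^-$ is a polarized Weinstein pair whose hypersurface has $T^*\partial N_\tau$ as a union of components.

We may assume that the handles of Section \ref{gluing} are attached over the interiors of the $N_\tau$. Let $\bar N$ be the compact manifold formed by them and the $N_\tau\times D^k$. Glue the pairs $X_\tau^-\times T^*D^k$ to $T^*\bar N$ along the $T^*(\partial N_\tau\times D^k)$, as in \cite[Sec.~3.1]{E}. The result is a polarized Weinstein pair $X'$. The interior of its skeleton is $\LL'$, with the same symplectic neighbourhood and polarization as in $T^*B$. Microsheaves on a conic Lagrangian in a cotangent bundle are just sheaves microsupported there. So (1) gives
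\[ \Perf\cW(X')\simeq\Perf\cW(X\times T^*S^1). \]

Finally, apply (3) first to the components of the hypersurface of $X_\tau^-$ other than $T^*\partial N_\tau$, and then to $X_\tau^-$ relative to its hypersurface. This leaves $T^*\partial N_\tau$ alone, since its skeleton is smooth and it is polarized by its fibres. Multiplying these homotopies by $T^*D^k$ and gluing gives a Weinstein homotopy of $X'$, which does not change its Fukaya category. The new skeleton is the union of the smooth manifold $\bar N$ and the products with $D^k$ of some arboreal skeleta of dimension $d$. All its trees have at most $d+1$ vertices. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{AGEN} D. \'Alvarez-Gavela, Y. Eliashberg, and D. Nadler, \emph{Positive arborealization of polarized Weinstein manifolds}, arXiv:2011.08962.

\bibitem{BC} S. Bai and L. C\^ot\'e, \emph{On the Rouquier dimension of wrapped Fukaya categories and a conjecture of Orlov}, arXiv:2110.10663.

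\bibitem{Ba} H. Bass, \emph{$K$-theory and stable algebra}, Publ. Math. IH\'ES \textbf{22} (1964).

\bibitem{DM} B. I. Dundas and R. McCarthy, \emph{Stable $K$-theory and topological Hochschild homology}, Ann. of Math. \textbf{140} (1994).

\bibitem{E} Y. Eliashberg, \emph{Weinstein manifolds revisited}, arXiv:1707.03442.

\bibitem{EGL} Y. Eliashberg, S. Ganatra, and O. Lazarev, \emph{Flexible Lagrangians}, Int. Math. Res. Not. (2020).

\bibitem{GPS2} S. Ganatra, J. Pardon, and V. Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem{GPS3} S. Ganatra, J. Pardon, and V. Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. \textbf{199} (2024); arXiv:1809.08807.

\bibitem{HHL} A. Hanlon, J. Hicks, and O. Lazarev, \emph{Relating categorical dimensions in topology and symplectic geometry}, arXiv:2308.13677.

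\bibitem{KT} D. Kan and W. Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology \textbf{15} (1976).

\bibitem{KSV} A. Kitaev, A. Shen, and M. Vyalyi, \emph{Classical and quantum computation}, Graduate Studies in Mathematics 47, Amer. Math. Soc., 2002.

\bibitem{KL} C. Kuo and W. Li, \emph{Duality and kernels in microlocal geometry}, arXiv:2405.15211.

\bibitem{Ku} T. Kuwagaki, \emph{The nonequivariant coherent-constructible correspondence for toric stacks}, Duke Math. J. \textbf{169} (2020).

\bibitem{Ma} M. Mather, \emph{Counting homotopy types of manifolds}, Topology \textbf{4} (1965).

\bibitem{Mi} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Annals of Mathematics Studies 72, Princeton University Press, 1971.

\bibitem{N1} D. Nadler, \emph{Arboreal singularities}, Geom. Topol. \textbf{21} (2017).

\bibitem{N2} D. Nadler, \emph{Non-characteristic expansions of Legendrian singularities}, arXiv:1507.01513.

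\bibitem{NS} D. Nadler and V. Shende, \emph{Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.

\bibitem{S} V. Shende, \emph{Arboreal singularities from Lefschetz fibrations}, arXiv:1809.10359.

\bibitem{St} L. Starkston, \emph{Arboreal singularities in Weinstein skeleta}, Selecta Math. \textbf{24} (2018); arXiv:1707.03446.

\end{thebibliography}

\end{document}
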